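# Disjoint copies of a polyhedron and products with an interval

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that $\mathbb R^m$ contains uncountably many pairwise disjoint copies of a compact $n$-dimensional polyhedron $X$. Must $X\times[0,1]$ embed in $\mathbb R^m$? For $m\ge 6$ and $n<m$ we show that the answer is yes for all such $X$ precisely when $2m\ge 3n+4$. Counterexamples can be taken to be contractible polyhedra or, for $m\ge10$, closed smooth manifolds. They come from embeddings that can be separated from a parallel copy of themselves by an isotopy.

## 1. Introduction

In what follows $X$ is a compact polyhedron of dimension $n$, $I=[0,1]$, and $\mathcal C\subset I$ is the middle-thirds Cantor set. Embeddings are topological unless they are called PL or smooth. A *copy* of $X$ is the image of an embedding. Any embedding of $X\times I$ provides uncountably many pairwise disjoint copies of $X$.

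**Question.** If $\mathbb R^m$ contains uncountably many pairwise disjoint copies of $X$, does $X\times I$ embed in $\mathbb R^m$?

By a theorem of van Douwen [D], the hypothesis is equivalent to the embeddability of $X\times\mathcal C$. For general compacta the answer is no, as the pseudo-arc in the plane shows.

For polyhedra the classical results point the other way. Uncountable disjoint families are impossible for triods in the plane (Moore [Mo]), for their higher dimensional analogues (Young [Y]), and for nonorientable hypersurfaces (Grushin and Palamodov [GP], Frolkina [F], Melikhov [Me]). It follows from [Mo] and [F] that the answer is yes for $m\le3$.

In higher dimensions the embeddability of $X\times I$ was studied by Repovš, Skopenkov and Ščepin [RSS], who showed in particular that $X\times I$ always embeds in $\mathbb R^{2n+1}$. An uncountable disjoint family forces the deleted product obstruction of $X\times I$ to vanish [Me, Lemma 1]. Weber's theorem [We] therefore gives a positive answer for $2m\ge3n+6$. We know of no earlier polyhedral counterexample.

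**Theorem 1.1.** *Let $m\ge6$ and $n<m$.*

*(a) If $2m\ge3n+4$ and $\mathbb R^m$ contains uncountably many pairwise disjoint copies of a compact $n$-polyhedron $X$, then $X\times I$ embeds in $\mathbb R^m$.*

*(b) If $2m\le3n+3$, there is a compact $n$-polyhedron $X$ such that $X\times\mathcal C$ embeds in $\mathbb R^m$ but $X\times I$ does not. If also $n\le m-3$, then $X$ can be chosen contractible.*

The only pairs left undecided are $(n,m)=(2,4),(3,4),(3,5),(4,5)$.

The obstruction in part (b) is concentrated at singular points of $X$. However, the phenomenon also occurs without singularities.

**Theorem 1.2.** *For every $m\ge10$ there is a closed connected smooth manifold $M$ of dimension $m-3$ such that $M\times\mathcal C$ embeds in $\mathbb R^m$ but $M\times I$ does not.*

In section 2 we show how to obtain a Cantor set of disjoint cones from two parallel copies of a space that can be separated by an isotopy. In section 3 we produce such an isotopy by cancelling the overcrossings of the two copies. Overcrossing loci were used as obstructions to separation by Koschorke [K], following Hatcher and Quinn [HQ]. Since we need an isotopy rather than a link homotopy, we conclude with Weber's theorem.

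Our polyhedra are built from versions of the complexes of Segal and Spież [SS] and of Freedman, Krushkal and Teichner [FKT]; see also [SSS] and [ST]. In section 4 we give a local form of their nonembedding argument (compare the singular Borromean rings lemma of [AMSW]) that applies to wild embeddings of cones. Section 5 proves the positive result. Section 6 treats manifolds by means of Haefliger's knotted $3$-spheres in $S^6$.

## 2. Split bands and Cantor families

Let $Y$ be a compactum. We write the points of the cone $cY$ as $ty$, with $t\in I$ and $y\in Y$, so that $0y$ is the vertex.

**Definition 2.1.** An embedding $e:Y\times I\to\mathbb R^a$ is a *split band* if, for some $0<\delta<1/2$, its restriction to
$$Y\times[0,\delta]\ \sqcup\ Y\times[1-\delta,1]$$
is homotopic through embeddings to one that sends the two parts to opposite sides of a hyperplane.

**Proposition 2.2.** *Let $e$ be a split band. Then there is an embedding*
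$$\Psi:cY\times\mathcal C\longrightarrow\mathbb R^a\times I$$
*such that $\Psi(ty,z)$ has last coordinate $t$, and $\Psi(1y,z)=(e(y,z),1)$.*

*Proof.* Put $I_0=[0,\frac13]$ and $I_1=[\frac23,1]$, and let $r_i:I_i\to I$ be the increasing affine bijection. After first shrinking the intervals, definition 2.1 gives an isotopy from $e|Y\times(I_0\cup I_1)$ to an embedding $e'$ whose two parts are separated by a hyperplane. Choose the origin on this hyperplane, and let $v$ be the unit normal pointing towards $e'(Y\times I_1)$.

Each part $e'|Y\times I_i$, taken by itself, is isotopic to $e\circ(\mathrm{id}\times r_i)$: reverse the isotopy and then stretch the interval. Let $B$ be a closed round ball about the origin, of radius $\rho$, containing the tracks of all these isotopies. The contractions
$$s_0(x)=\tfrac14x-\tfrac12\rho v,\qquad s_1(x)=\tfrac14x+\tfrac12\rho v$$
map $B$ onto disjoint balls in $B$.

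Now perform four moves:

1. Deform $e|Y\times(I_0\cup I_1)$ to $e'$.
2. Shrink by the factor $\frac14$.
3. Translate the two parts away from the hyperplane until the $i$-th part is $s_ie'|Y\times I_i$.
4. Inside $s_i(B)$, deform the $i$-th part to $s_i\circ e\circ(\mathrm{id}\times r_i)$.

The result is an isotopy $G_t:Y\times(I_0\cup I_1)\to B$ with
$$G_0(y,z)=e(y,z),\qquad G_1(y,z)=s_i\,e(y,r_iz)\quad\text{for }z\in I_i. \tag{2.3}$$

Let $r:\mathcal C\to\mathcal C$ equal $r_i$ on $\mathcal C\cap I_i$. The address $(i_1,i_2,\dots)$ of $z\in\mathcal C$ is defined by $r^{j-1}z\in I_{i_j}$. For integers $j\ge0$ and $t\in I$ put
$$\Psi(2^{-j-t}y,\,z)=\bigl(s_{i_1}\cdots s_{i_j}G_t(y,r^jz),\ 2^{-j-t}\bigr).$$
By (2.3), consecutive formulas agree where they overlap. Send $(0y,z)$ to $(x_z,0)$, where $x_z$ is the common point of the nested balls $s_{i_1}\cdots s_{i_j}(B)$. Their diameters tend to zero uniformly, so $\Psi$ is continuous.

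It remains to check injectivity on each level. At level $2^{-j-t}$, points whose addresses differ in the first $j$ places land in disjoint balls. Points with the same first $j$ digits are separated by $G_t\circ(\mathrm{id}\times r^j)$. At level zero, distinct addresses give distinct points $x_z$. ∎

## 3. Cancelling overcrossings

Fix $l\ge1$ and put $d=3l+1$. We construct a $2l$-dimensional polyhedron $Y$ with a split band in $\mathbb R^{d+1}$.

Let $L$ be the simplicial complex on $V=\{0,1,\dots,3l+3\}$ whose faces are

- the sets that do not contain $0$ and have at most $2l+1$ elements;
- the sets that contain $0$ and have at most $l+2$ elements.

It has dimension $2l$. It is *self-dual*: of any two complementary subsets of $V$, exactly one is a face. The face $\sigma=\{0,\dots,l+1\}$ is maximal. Put
$$K=L-\operatorname{int}\sigma,\qquad \mu=\partial\sigma\cong S^l,\qquad S=\partial(V-\sigma)\cong S^{2l}. \tag{3.1}$$
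Then $\mu$ and $S$ are disjoint subcomplexes of $K$, and $K$ is a subcomplex of the join $\mu*S\cong S^d$.

Choose a $2l$-simplex $\tau$ of $S$. It is maximal in $K$, so $K$ meets the interior of the $d$-ball $\mu*\tau$ exactly in $\operatorname{int}\tau$. The join of $\mu$ with a vertex of $\tau$ is a disc that lies both in $K$ and in the boundary of this ball.

Remove from $S^d$ a boundary point of the ball not in $K$. Identify what remains piecewise linearly with $\mathbb R^d$, so that the ball becomes the upper half-space $\mathbb R^d_+$. Take two disjoint horizontal translates $K_1,K_2$ of $K$, with corresponding subsets $\mu_i,S_i,\tau_i$. Then
$$K_i\cap\operatorname{int}\mathbb R^d_+=\operatorname{int}\tau_i,\qquad \mu_i\text{ bounds a PL disc in }K_i\cap\partial\mathbb R^d_+. \tag{3.2}$$

**Lemma 3.3.** *There is a compact $2l$-polyhedron $Q\subset\mathbb R^d_+$ with $Q\cap\partial\mathbb R^d_+=\mu_1\cup\mu_2$ that consists of a torus $S^l\times S^l$ and two cylinders joining its two factors to $\mu_1$ and $\mu_2$.*

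*Proof.* Let $\Lambda=[-1,1]^{l+1}$ and choose $b\in\partial\Lambda$. The sphere $\partial(\Lambda\times\Lambda)$ contains the torus $T=\partial\Lambda\times\partial\Lambda$ and the discs $\Lambda\times b$ and $b\times\Lambda$. These two discs meet only at $(b,b)$. Regard all three sets as lying in $\mathbb R^{2l+1}\subset\mathbb R^{3l}=\partial\mathbb R^d_+$.

The concentric discs of half the size are disjoint. Any two pairs of disjoint PL $(l+1)$-discs in $\mathbb R^{3l}$ are equivalent under a PL homeomorphism: the codimension is at least three unless $l=1$, when they are discs in $\mathbb R^3$. By (3.2) we may therefore assume that the two smaller discs have boundaries $\mu_1,\mu_2$.

On each of the two remaining annuli take the graph of the function $2|x|_\infty-1$. Let $Q$ be the union of these graphs and $T\times\{1\}$. ∎

The polyhedron $Q$ may meet $\tau_1$ and $\tau_2$. The essential point is that it can be moved off either one separately.

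**Lemma 3.4.** *For $i=1,2$ there is a map $u^i:Q\to\mathbb R^d_+-\tau_i$ that is the identity on $\mu_1\cup\mu_2$ and sends all other points into $\operatorname{int}\mathbb R^d_+$.*

*Proof.* Retract $Q$ to the torus and project to the $i$-th factor. This gives a map $Q\to\mu_i\subset\mathbb R^d_+-\tau_i$ that is the identity on $\mu_i$ and constant on the other sphere $\mu_j$.

The target $\mathbb R^d_+-\tau_i$ is path connected, and $\mu_j$ is nullhomotopic in it by (3.2). By homotopy extension we can make the map the identity on $\mu_j$ as well. Finally, add to its last coordinate a small positive multiple of the distance from $\mu_1\cup\mu_2$. ∎

Let $u^i_t$ be the linear homotopy from the inclusion of $Q$ to $u^i$. Its track meets $\partial\mathbb R^d_+$ only in $\mu_1\cup\mu_2$. Hence it meets $\tau_i$ in a compact subset of $\operatorname{int}\tau_i$. Choose a PL function $h:K_1\cup K_2\to I$ that equals $1$ on these two compact sets and vanishes outside $\operatorname{int}\tau_1\cup\operatorname{int}\tau_2$. Define
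$$Y=(Q\times0)\ \cup\ \operatorname{graph}(h)\ \subset\ \mathbb R^d\times\mathbb R. \tag{3.5}$$

Thus $Y$ is obtained by gluing $Q$ to $K_1\sqcup K_2$ along $\mu_1\sqcup\mu_2$, with no further identifications. From now on $Q$, $K_i$, $S_i$ and $\tau_i$ are regarded as subsets of $Y$. We write $u:Y\to\mathbb R^d$ and $h:Y\to\mathbb R$ for the two projections.

If two distinct points have the same image under $u$, then one lies in some $\tau_i$ at height $1$ and the other lies in $Q$ at height $0$. Consequently
$$e:Y\times I\to\mathbb R^{d+1},\qquad e(y,s)=\bigl(u(y),\,h(y)+s/2\bigr) \tag{3.6}$$
is an embedding.

The *Gauss map* of an embedding $f:P\to\mathbb R^a$ sends a pair $(x,y)$ of distinct points to the direction of $f(x)-f(y)$. It is equivariant with respect to the exchange of the two points and the antipodal map.

**Theorem 3.7** (Weber [We]). *Let $P$ be a compact $p$-polyhedron.*

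*(a) If $2a\ge3p+3$, every equivariant map $P\times P-\operatorname{diag}\to S^{a-1}$ is equivariantly homotopic to the Gauss map of a PL embedding $P\to\mathbb R^a$.*

*(b) If $2a\ge3p+4$, PL embeddings $P\to\mathbb R^a$ with equivariantly homotopic Gauss maps are ambient isotopic.*

**Proposition 3.8.** *The embedding (3.6) is a split band. Hence $cY\times\mathcal C$ embeds in $\mathbb R^{3l+3}$.*

*Proof.* Consider the map $\Gamma:Y\times Y\to\mathbb R^{d+1}-0$ given by
$$\Gamma(y,y')=e(y,0)-e(y',1)=\bigl(u(y)-u(y'),\ h(y)-h(y')-\tfrac12\bigr).$$
The preimage of the ray $0\times(0,\infty)$ is the locus where the lower copy crosses over the upper one. It lies in $(\tau_1\cup\tau_2)\times Q$.

On $\tau_i\times Q$ deform $\Gamma$ by
$$\Gamma_t(y,y')=\bigl(u(y)-u^i_{t\,h(y)}(y'),\ h(y)-\tfrac12\bigr).$$
This deformation is stationary on $\partial\tau_i\times Q$ and on $\tau_i\times(\mu_1\cup\mu_2)$. These sets contain the frontier of $\tau_i\times Q$ in $Y\times Y$, so we may extend it by $\Gamma$ elsewhere.

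If the first coordinate in this formula vanishes, then $u(y)$ lies on the track of $u^i_t$, and so $h(y)=1$. Thus $\Gamma_t$ never vanishes. For $t=1$ the same condition would give $u(y)=u^i(y')$, which lemma 3.4 excludes. Therefore $\Gamma_1$ misses the ray, and $\Gamma$ is nullhomotopic.

Compare $e|Y\times\{0,1\}$ with the embedding obtained by translating its upper copy far upwards. Their Gauss maps agree on pairs from the same copy. On $(Y\times0)\times(Y\times1)$ both are nullhomotopic, and the remaining pairs are determined by symmetry. So the two Gauss maps are equivariantly homotopic.

Since $2(d+1)=3\cdot2l+4$, theorem 3.7(b) gives an ambient isotopy that moves the two copies to opposite sides of a hyperplane. It does the same to $e(Y\times[0,\delta])$ and $e(Y\times[1-\delta,1])$ for small $\delta$. Now apply proposition 2.2. ∎

## 4. A local linking obstruction

Fix $r\ge1$ and put $N=3l+2+r$. In this section all coefficients are in $\mathbb Z/2$. For a polyhedron $A$ write
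$$\widehat A=\{(tx,v)\in cA\times\mathbb R^r\ :\ t+|v|\le1\}.$$
This is the cone over $A*S^{r-1}$; denote its vertex by $o$. We identify $cA$ with $cA\times0$. In the notation of (3.1), $c\mu$ and $\widehat S$ are discs in $\widehat K$ of dimensions $l+1$ and $N-l-1$, and they meet only at $o$.

**Lemma 4.1.** *For every embedding $g:\widehat K\to\mathbb R^N$, the map*
$$c\mu\times\widehat S\to\mathbb R^N,\qquad(x,z)\mapsto g(x)-g(z),$$
*has odd local degree at its only zero $(o,o)$.*

*Proof.* Since $L$ is self-dual, its simplicial deleted join is a sphere of dimension $|V|-2=3l+2$ (Bier's theorem; see [Ma, §5.6]). Let $\Sigma\cong S^N$ be the join of this sphere with $S^{r-1}$. Its points are the triples
$$(\alpha x,\beta y,v)\in cL\times cL\times\mathbb R^r,\qquad\alpha+\beta+|v|=1,$$
where $x$ and $y$ lie in disjoint faces if $\alpha\beta\neq0$. It carries the free involution $(\alpha x,\beta y,v)\mapsto(\beta y,\alpha x,-v)$.

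Extend $g$ continuously over $\widehat L$, and define an equivariant map $F:\Sigma\to\mathbb R^N$ by
$$F(\alpha x,\beta y,v)=g(\alpha x,v)-g(\beta y,-v).$$
The two arguments of $g$ are always distinct. So $F$ can vanish only if one of them lies outside $\widehat K$. As $\sigma$ is maximal, this happens only in the interior of the $N$-ball $\Sigma_+=\sigma*S*S^{r-1}$ or in the interior of its image under the involution. These two interiors are disjoint.

The map $F$ is a section of $N$ copies of the canonical line bundle over the orbit space of $\Sigma$. This bundle has Euler number $w_1^N\ne0$. Hence $F:\partial\Sigma_+\to\mathbb R^N-0$ has odd degree.

On $\partial\Sigma_+=\mu*S*S^{r-1}$ the maps
$$g(\alpha x,\theta v)-g(\beta y,-v),\qquad 0\le\theta\le1,$$
never vanish. For $\theta=0$ we obtain the map of the lemma, restricted to a sphere surrounding $(o,o)$. ∎

**Proposition 4.2.** *The polyhedron $cY\times I^r$ does not embed in $\mathbb R^{3l+2+r}$.*

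*Proof.* Otherwise there is an embedding $\widehat Y\to\mathbb R^N$, which we treat as an inclusion. Let $U$ be an open round ball about $o$ that misses the base $Y*S^{r-1}$.

For a closed, locally contractible subset $Z\subset U$ and $p\ge1$, Alexander duality gives
$$H^p(U-Z)\cong H^{p+1}(U,U-Z)\cong H^{BM}_{N-p-1}(Z). \tag{4.3}$$
Here $H^{BM}$ is Borel–Moore homology, and the isomorphisms commute with restriction to smaller balls [B, Chapter V].

Let $a_i\in H^l(U-\widehat S_i)$ correspond to the fundamental class of the manifold $U\cap\widehat S_i$. Its value on the boundary of a chain $\gamma$ in $U$ is the intersection number of $\gamma$ with $\widehat S_i$, that is, the degree of the difference map on $\gamma\times\widehat S_i$. For small $t>0$ we therefore have
$$\langle a_i,t\mu_i\rangle=1,\qquad\langle a_i,t\mu_j\rangle=0\quad(j\ne i). \tag{4.4}$$
The first equation is lemma 4.1. The second holds because $t\mu_j$ bounds a disc in $tK_j$, which misses $\widehat S_i$.

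Put $A=\widehat S_1\cup\widehat S_2$. Choose an open subcone $A'\subset A\cap U$ about $o$, and then a smaller ball $U'$ about $o$ with $A\cap U'\subset A'$. By (4.3), the restriction $H^{2l}(U-A)\to H^{2l}(U'-A)$ factors through
$$H^{BM}_{l+r+1}(A')\cong\widetilde H_{l+r}\bigl((S_1\sqcup S_2)*S^{r-1}\bigr)\cong\widetilde H_l(S^{2l}\sqcup S^{2l})=0.$$
Hence $a_1\smile a_2$ vanishes on $U'-A$.

For small $t>0$ the set $tQ$ lies in $U'-A$. It deformation retracts to $S^l\times S^l$. By (4.4), the classes $a_1,a_2$ restrict to the basis dual to the two factors. Their product is therefore nonzero on $tQ$, a contradiction. ∎

*Proof of theorem 1.1(b).* Suppose first that $n\le m-3$. Put
$$l=m-n-2\ge1,\qquad j=3n+3-2m\ge0,$$
so that $n=2l+1+j$ and $m=3l+3+j$. The polyhedron $X=cY\times I^j$ is contractible and has dimension $n$. By proposition 3.8, $X\times\mathcal C$ embeds in $\mathbb R^m$. By proposition 4.2 with $r=j+1$, $X\times I$ does not.

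Since $m\ge6$, this applies in particular in dimension $m-3$. For $n=m-2$ and $n=m-1$, take the disjoint union of that example with an $n$-cube. ∎

## 5. The range $2m\ge3n+4$

An *immersion* is a locally injective map. For a compact polyhedron $P$, let $R$ be a symmetric regular neighbourhood of the diagonal in $P\times P$, and put $SP=R-\operatorname{diag}$. If $R$ is small enough, a given immersion $P\to\mathbb R^a$ has a Gauss map $SP\to S^{a-1}$.

**Theorem 5.1** (Harris [Har], A. Skopenkov [S]). *Let $P$ be a compact $p$-polyhedron and let $a\ge p+3$.*

*(a) If $2a\ge3p+2$, every equivariant map $SP\to S^{a-1}$ is equivariantly homotopic to the Gauss map of a PL immersion $P\to\mathbb R^a$.*

*(b) If $2a\ge3p+4$, PL immersions $P\to\mathbb R^a$ with equivariantly homotopic Gauss maps are PL regularly homotopic.*

The case $2a=3p+2$ of (a) is Skopenkov's improvement of Harris's theorem. We need it only when $2m=3n+4$.

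The next lemma is an equivariant desuspension argument in the manner of Conner and Floyd [CF].

**Lemma 5.2.** *Let $A$ be a complex of dimension at most $2m-5$ with a free cellular involution $z\mapsto\bar z$. Suppose that an equivariant map $\varphi:A\to S^{m-1}$ is nullhomotopic as an ordinary map. Then $\varphi$ is equivariantly homotopic to a map into the equator $S^{m-2}$.*

*Proof.* Let $\Omega$ be the space of paths $\gamma:[-1,1]\to S^{m-1}$ from the south pole to the north pole, with the involution $\bar\gamma(t)=-\gamma(-t)$. Evaluation at $0$ is equivariant. A homotopy $\varphi_t$ from $\varphi$ to the north pole defines an equivariant lift $A\to\Omega$ by
$$\gamma_z(t)=\varphi_t(z)\quad(t\ge0),\qquad\gamma_z(t)=-\varphi_{-t}(\bar z)\quad(t\le0).$$
The inclusion $S^{m-2}\to\Omega$ given by the meridians is equivariant. By Freudenthal's theorem it is $(2m-5)$-connected. Since the action on $A$ is free, the lift can be deformed equivariantly into $S^{m-2}$, one pair of cells at a time. Now evaluate at $0$. ∎

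**Lemma 5.3.** *Let $f_t:X\to\mathbb R^m$ be a PL regular homotopy, where $m\ge n+3$. If $f_0$ extends from $X=X\times0$ to an immersion of $X\times I$, then so does $f_1$.*

*Proof.* We show that extendability is locally constant in $t$. Factor $f_{t_0}$ as a PL embedding $j:X\to W$ into an open PL $m$-manifold, followed by a PL local homeomorphism $p:W\to\mathbb R^m$. Here $W$ is the induced neighbourhood of the immersion [LS].

For $t$ in a small interval about $t_0$, the maps $f_t$ lift to a PL homotopy $j_t:X\to W$ close to $j$. By compactness the $f_t$ are uniformly locally injective, so the $j_t$ are embeddings if the interval is small enough. PL isotopies of polyhedra in codimension at least three are ambient [Hu]. Thus $j_t=H_tj$ for homeomorphisms $H_t$ of $W$.

Suppose that $f_s$ extends for some $s$ in this interval. The extension lifts to $W$ on $X\times[0,\varepsilon]$ for some $\varepsilon>0$. Composing the lift with $pH_tH_s^{-1}$ and rescaling the interval gives an extension of $f_t$. ∎

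*Proof of theorem 1.1(a).* We may assume $n\ge1$. The hypotheses imply $m\ge n+4$. The space of maps $X\to\mathbb R^m$ is separable and metrizable. Hence the given family contains an embedding $g$ that is a uniform limit of embeddings with images disjoint from $g(X)$. Let $\varphi$ be the Gauss map of $g$. By theorem 3.7(a), there is a PL embedding $f:X\to\mathbb R^m$ whose Gauss map is equivariantly homotopic to $\varphi$.

The space $SX$ deformation retracts equivariantly to the frontier $A$ of $R$, a compact polyhedron of dimension at most $2n-1$. Choose an embedding $g'$ with image disjoint from $g(X)$ such that
$$\sup_x|g'(x)-g(x)|<\min_{(x,y)\in A}|g(x)-g(y)|.$$
The direction of $g'(x)-g(y)$ is defined on all of $R$, and on $A$ it is homotopic to $\varphi$. Since $R\simeq X$ and $n<m-1$, it follows that $\varphi|A$ is nullhomotopic.

By lemma 5.2, $\varphi|SX$ is equivariantly homotopic to a map into $S^{m-2}$. As $2(m-1)\ge3n+2$, theorem 5.1(a) realizes this map by a PL immersion $f_0:X\to\mathbb R^{m-1}$. By theorem 5.1(b), $f_0$ is regularly homotopic to $f$ in $\mathbb R^m$.

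The product $f_0\times\mathrm{id}$ immerses $X\times I$ in $\mathbb R^m$. By lemma 5.3, $f$ also extends to an immersion of $X\times I$. This immersion is injective on the compact set $X\times0$, and hence on $X\times[0,\varepsilon]$ for some $\varepsilon>0$. ∎

## 6. Closed manifolds

We use two classical facts.

- **Wall [Wa, Theorems 2 and 5].** There is a closed, simply connected, smooth spin $6$-manifold with torsion-free homology, $H^3=0$ and $H^2=\mathbb Zx$, such that $x^3=0$ and $p_1x=24$. It is obtained from $S^6$ by surgery on a smooth embedding $\phi:S^3\times D^3\to S^6$.
- **Haefliger [Hae].** A smooth link $S^3\sqcup S^3\to S^6$ is determined up to isotopy by the knot types of its components and its two linking coefficients in $\pi_3(S^2)\cong\mathbb Z$.

Let $E=D^7\cup_\phi(D^4\times D^3)$, so that $\partial E$ is Wall's manifold. The cone on the knot $\kappa=\phi(S^3\times0)$ and the core $D^4\times0$ form a $4$-sphere $\Sigma\subset\operatorname{int}E$. It is a deformation retract of $E$, and it is smooth away from $0\in D^7$.

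Restriction $H^4(E)\to H^4(\partial E)$ is an isomorphism, so $p_1(E)=\pm24$. A generator of $\pi_4(BO)\cong\mathbb Z$ has $p_1=\pm2$. Hence the stable class of $TE$ is $\pm12$.

**Lemma 6.1.** *The generator of $\pi_4(E)$ is represented in $\partial E$. For every nonzero $v\in\operatorname{int}D^3$, the map $e(y,s)=\phi(y,sv)$ is a split band in $S^6-\mathrm{point}\cong\mathbb R^6$, for a suitable choice of the point.*

*Proof.* Let $\lambda\in\pi_3(S^6-\kappa)\cong\pi_3(S^2)$ be the class of the parallel knot $\kappa'=\phi(S^3\times v)$. The surgery description gives
$$\partial E\simeq(S^2\cup_\lambda e^4)\cup e^6,$$
where the $4$-cell is parallel to the core of the handle. By Poincaré duality, $x^3$ is the Hopf invariant of $\lambda$ up to sign. Thus $\lambda=0$, which proves the first claim.

Moving the points $0$ and $v$ in $D^3$ exchanges $\kappa$ and $\kappa'$. So the other linking coefficient vanishes too. By Haefliger's theorem, the link can be isotoped until its components lie in disjoint round balls.

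Remove a point outside these balls, the band and the $4$-dimensional track of the isotopy. The isotopy extends to an ambient isotopy of the remaining $\mathbb R^6$, which separates thin neighbourhoods of the two ends of the band. ∎

**Lemma 6.2.** *Let $Z$ be an $(m-2)$-dimensional linear disc bundle over $S^4$ with stable class $\pm12\in\pi_4(BO)$. Then $Z$ does not embed in $S^m$.*

*Proof.* The Thom space $Z/\partial Z$ has two cells. Their attaching map is stably $J(\pm12)=12\ne0$ in $\pi_3^S\cong\mathbb Z/24$. Hence there is no stable map $S^{m-2}\to Z/\partial Z$ of degree $\pm1$.

Suppose that $Z\subset S^m$. The homotopy cofibre $P$ of $S^m-Z\subset S^m-\partial Z$ is Spanier–Whitehead $m$-dual to $Z/\partial Z$. Let
$$w\in H^2(S^m-\partial Z,\ S^m-Z;\ \mathbb Z)$$
be dual to the fundamental class of $Z$.

The set $\operatorname{int}Z$ is closed in $S^m-\partial Z$, and $H^2(\operatorname{int}Z;\mathbb Z)=0$. By tautness, the absolute class determined by $w$ vanishes on some open neighbourhood $O\subset S^m-\partial Z$ of $\operatorname{int}Z$. Thus $w|(O,O-Z)$ is the coboundary of a class represented by a map $O-Z\to S^1$.

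By excision, $P$ is also the homotopy cofibre of $O-Z\subset O$. Mapping it to the suspension of $O-Z$, and then to the suspension of $S^1$, gives a map $P\to S^2$ that pulls a generator back to $\pm w$. Its dual is a stable map $S^{m-2}\to Z/\partial Z$ of degree $\pm1$, a contradiction. ∎

*Proof of theorem 1.2.* Every even class in $\pi_4(BO)$ is represented by a bundle of rank three. So $E$ immerses smoothly in $\mathbb R^m$ for $m\ge10$, by Hirsch's theorem [Hi]. A generic immersion is injective on the $4$-dimensional set $\Sigma$, and hence on a neighbourhood of it. Such a neighbourhood contains a smaller copy of $E$. We may therefore assume that $E\subset\mathbb R^m$. Let $\pi:T\to E$ be its normal disc bundle, which has stable class $\pm12$.

By lemma 6.1 the quotient map $E\to E/\partial E$ is nullhomotopic. Its composite with $\pi$ therefore extends to a map $f:S^m\to E/\partial E$ that sends $\infty$ to the base point. Over $\operatorname{int}E$, this is a proper map defined on an open subset of $\mathbb R^m$. Keeping $f=\pi$ near $\Sigma$, make this proper map smooth and transverse to both $0$ and $\Sigma-0$. Put
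$$M=f^{-1}(\Sigma),\qquad F=f^{-1}(0).$$

For small $\delta>0$ we can identify $f^{-1}(\delta D^7)$ with $F\times\delta D^7$, so that $f$ becomes the projection. Let $\Sigma_0=\Sigma-\operatorname{int}\delta D^7$ and $M_0=f^{-1}(\Sigma_0)$. Then $M_0$ is a compact smooth manifold with boundary $F\times S^3$, and
$$M=M_0\cup(F\times cS^3)\cong M_0\cup(F\times D^4).$$
So $M$ carries the structure of a closed smooth $(m-3)$-manifold.

Extend the band $e$ radially between $\delta S^6$ and $S^6$, and by the discs $D^4\times\{sv\}$ in the handle. This gives a smooth embedding $\Sigma_0\times I\subset E-\operatorname{int}\delta D^7$. If $v$ is short enough, $f$ is transverse to every disc $\Sigma_0\times\{s\}$. Ehresmann's theorem then identifies $f^{-1}(\Sigma_0\times I)$ with $M_0\times I$, extending the given product structure on $F\times S^3\times I$.

In particular, $M_0\times\mathcal C$ is embedded outside $F\times\operatorname{int}\delta D^7$. By lemma 6.1 and proposition 2.2, its boundary values extend to an embedding
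$$\mathrm{id}_F\times\Psi:\ F\times cS^3\times\mathcal C\longrightarrow F\times\delta D^7.$$
Here $\mathbb R^6\times I$ is identified with $(S^6-\mathrm{point})\times[\delta/2,\delta]\subset\delta D^7$ by polar coordinates. The two embeddings meet exactly along $F\times S^3\times\mathcal C$. Together they embed $M\times\mathcal C$ in $\mathbb R^m$.

Finally, since $f=\pi$ near $\Sigma$, some component of $M$ contains a small disc bundle in $\pi^{-1}(\Sigma)$. Replace $M$ by this component. Then $M\times I$ contains a disc bundle of the kind excluded by lemma 6.2, so it does not embed in $\mathbb R^m$. ∎

**Remark 6.3.** The copies in theorem 1.2 cannot be chosen to be smoothly embedded. Among uncountably many disjoint smooth embeddings of a closed manifold, one is a $C^1$-limit of others. A nearby copy is then a nowhere vanishing section of its normal bundle, and scaling this section embeds $M\times I$.

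## References

[AMSW] S. Avvakumov, I. Mabillard, A. Skopenkov and U. Wagner, *Eliminating higher-multiplicity intersections, III. Codimension 2*, Israel J. Math. 245 (2021), 501–534.

[B] G. E. Bredon, *Sheaf Theory*, 2nd ed., Springer, 1997.

[CF] P. E. Conner and E. E. Floyd, *Fixed point free involutions and equivariant maps*, Bull. Amer. Math. Soc. 66 (1960), 416–441.

[D] E. K. van Douwen, *Uncountably many pairwise disjoint copies of one metrizable compactum in another*, Topology Appl. 51 (1993), 87–91.

[F] O. Frolkina, *Pairwise disjoint Moebius bands in space*, J. Knot Theory Ramifications 27 (2018), 1842005.

[FKT] M. Freedman, V. Krushkal and P. Teichner, *Van Kampen's embedding obstruction is incomplete for 2-complexes in $\mathbb R^4$*, Math. Res. Lett. 1 (1994), 167–176.

[GP] V. V. Grushin and V. P. Palamodov, *On the maximal number of mutually disjoint, pairwise homeomorphic figures which can be packed in 3-space* (Russian), Uspekhi Mat. Nauk 17:3 (1962), 163–168.

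[Hae] A. Haefliger, *Differentiable links*, Topology 1 (1962), 241–244.

[Har] L. S. Harris, *Intersections and embeddings of polyhedra*, Topology 8 (1969), 1–26.

[Hi] M. W. Hirsch, *Immersions of manifolds*, Trans. Amer. Math. Soc. 93 (1959), 242–276.

[HQ] A. Hatcher and F. Quinn, *Bordism invariants of intersections of submanifolds*, Trans. Amer. Math. Soc. 200 (1974), 327–344.

[Hu] J. F. P. Hudson, *Extending piecewise-linear isotopies*, Proc. London Math. Soc. 16 (1966), 651–668.

[K] U. Koschorke, *Linking and coincidence invariants*, Fund. Math. 184 (2004), 187–203.

[LS] W. B. R. Lickorish and L. C. Siebenmann, *Regular neighbourhoods and the stable range*, Trans. Amer. Math. Soc. 139 (1969), 207–230.

[Ma] J. Matoušek, *Using the Borsuk–Ulam Theorem*, Springer, 2003.

[Me] S. A. Melikhov, *A note on O. Frolkina's paper "Pairwise disjoint Moebius bands in space"*, arXiv:1810.04089.

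[Mo] R. L. Moore, *Concerning triods in the plane and the junction points of plane continua*, Proc. Nat. Acad. Sci. USA 14 (1928), 85–88.

[RSS] D. Repovš, A. B. Skopenkov and E. V. Ščepin, *On embeddability of $X\times I$ into Euclidean space*, Houston J. Math. 21 (1995), 199–204.

[S] A. Skopenkov, *On the Haefliger–Hirsch–Wu invariants for embeddings and immersions*, Comment. Math. Helv. 77 (2002), 78–124.

[SS] J. Segal and S. Spież, *Quasi embeddings and embeddings of polyhedra in $\mathbb R^m$*, Topology Appl. 45 (1992), 275–282.

[SSS] J. Segal, A. Skopenkov and S. Spież, *Embeddings of polyhedra in $\mathbb R^m$ and the deleted product obstruction*, Topology Appl. 85 (1998), 335–344.

[ST] A. Skopenkov and M. Tancer, *Hardness of almost embedding simplicial complexes in $\mathbb R^d$*, Discrete Comput. Geom. 61 (2019), 452–463.

[Wa] C. T. C. Wall, *Classification problems in differential topology, V. On certain 6-manifolds*, Invent. Math. 1 (1966), 355–374.

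[We] C. Weber, *Plongements de polyèdres dans le domaine métastable*, Comment. Math. Helv. 42 (1967), 1–27.

[Y] G. S. Young, *A generalization of Moore's theorem on simple triods*, Bull. Amer. Math. Soc. 50 (1944), 714.
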